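\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cyc}{\mathop{\mathfrak S}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Conformal Killing-Yano 2-forms with constant spectrum]{Conformal Killing-Yano 2-forms with constant spectrum in dimension at least seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study strict conformal Killing-Yano (CKY) $2$-forms whose eigenvalues are constant and whose co-differential has constant length. This class contains all left invariant strict CKY $2$-forms on Lie groups. In every dimension $2m+1\geq7$ we prove that a non-closed form of this kind with eigenvalues $0,\pm i\lambda_1,\dots,\pm i\lambda_m$, $\lambda_j>0$, exists if and only if $\lambda_j+\lambda_k=\lambda_l$ for some $j\neq k$. For all other spectra we classify these forms: they are obtained by rescaling a Sasakian structure along a parallel splitting. In particular, a metric Lie algebra of dimension at least seven carrying such a form admits a Sasakian structure, with no assumption on its center or its algebraic type. The known examples show that this fails in dimension five.
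\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n$. A $2$-form $\omega$ on $M$ is a \emph{conformal Killing-Yano} (CKY) form when
\begin{equation}\label{cky0}
\nabla_X\omega=\frac13\,\iota_X\mathrm d\omega-\frac1{n-1}X^*\wedge\mathrm d^*\omega
\end{equation}
for every vector field $X$. This equation goes back to Tachibana \cite{Ta}. Its co-closed solutions are the Killing-Yano (KY) forms, and the other solutions are called \emph{strict}. The basic strict solution is the fundamental form of a Sasakian manifold \cite{Se}, which is closed.

Left invariant solutions on Lie groups were first studied in \cite{BDS,ABD}. Andrada and Dotti \cite{AD} proved that strict ones occur only in odd dimension, and they constructed examples on central extensions. Among $2$-step nilpotent Lie algebras only the Heisenberg algebras carry strict solutions \cite{ABD,dBM}, and among almost abelian ones they occur only in dimension three \cite{AD}. Herrera and Origlia \cite{HO} then found a new phenomenon in dimension five. The Lie algebras $L_{5,9}$, $\RR^2\times\mathfrak{su}(2)$ and $\RR^2\times\mathfrak{sl}(2,\RR)$ carry strict CKY $2$-forms that are not closed, although they have a $2$-dimensional center and admit no Sasakian structure. In higher dimensions these works treat only special classes of Lie algebras or metrics (see the survey \cite{HO2}). They leave open whether the five-dimensional examples are the first members of a larger family.

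In this article we treat all dimensions $n=2m+1\geq7$ at once. We do not use a group structure. We only assume that $\omega$ has \emph{constant spectrum}, meaning that its eigenvalues $0,\pm i\lambda_1,\dots,\pm i\lambda_m$ are constant and that $\|\mathrm d^*\omega\|$ is a non-zero constant. Multiplicities are arbitrary. We call the spectrum \emph{resonant} if $\lambda_j+\lambda_k=\lambda_l$ for some $j\neq k$.

Our main result (Theorem \ref{main}) is that $\omega$ is closed as soon as $\mathrm d\omega$ vanishes on the triples of eigenvectors whose eigenvalues add up to zero. It follows that non-closed forms with a given spectrum exist exactly when that spectrum is resonant (Theorem \ref{spectra}). For non-resonant spectra we obtain a classification in terms of Sasakian structures, both on manifolds (Theorem \ref{structure}) and on Lie algebras (Theorem \ref{lie}). Thus the examples of \cite{HO} have no analogue in higher dimension outside a finite union of hyperplanes of spectra.

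On those hyperplanes our results are partial. We construct locally homogeneous non-closed examples, and we show that the dual vector of $\mathrm d^*\omega$ is a Killing field if two distinct $\lambda_j$ take part in no additive relation (Theorem \ref{isolated}). We do not settle whether a \emph{left invariant} form with resonant spectrum must be closed.

The closest earlier result is the theorem of De Nicola, Dileo and Yudin \cite{DDY} that nearly Sasakian manifolds of dimension greater than five are Sasakian. It is the case $\lambda_1=\dots=\lambda_m$ of Theorem \ref{main}, and we do not use it. Rovenski \cite{Ro} extended it to ``weak nearly Sasakian'' structures, which are strict CKY $2$-forms, under an additional parallelism condition and an additional curvature condition. Neither is assumed here.

Section 2 fixes the notation. In Section 3 we derive the curvature identities. Section 4 contains the core of the proof, which shows that $\iota_\xi\mathrm d\omega=0$ for the vector $\xi$ dual to $\mathrm d^*\omega$. The classification and the resonant examples are in Section 5, and Section 6 is devoted to Lie algebras.

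\section{CKY 2-forms with constant spectrum}

\subsection{Notation}
Manifolds are smooth and connected. We write $g=\la\cdot,\cdot\ra$, identify vectors with $1$-forms, and extend all tensors complex multilinearly. We identify $2$-forms, bivectors and skew-symmetric endomorphisms by
\[\beta(X,Y)=\la\beta X,Y\ra=\la\beta,X\wedge Y\ra,\qquad (X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X.\]
For an endomorphism $E$ we put $\widehat E(X\wedge Y)=EX\wedge Y+X\wedge EY$. If $E$ is skew-symmetric, then $\widehat E\beta=[E,\beta]$. The curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and the curvature operator is $\cR(X\wedge Y)=-R(X,Y)$. The symbol $\cyc$ denotes a cyclic sum over three arguments.

Let $T$ be the endomorphism corresponding to $\omega$. Put $\phi=\frac13\mathrm d\omega$, $\phi_X=\iota_X\phi$ and $\theta=-\frac1{n-1}\mathrm d^*\omega$, and let $\xi$ be the vector dual to $\theta$. Then \eqref{cky0} reads
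\begin{equation}\label{cky}
\nabla_XT=\phi_X+X\wedge\xi .
\end{equation}
In Sections 2--4 the form $\omega$ has constant spectrum, and we scale it so that $\|\xi\|=1$. We set
\[V=\xi^\perp,\qquad A=\nabla\xi,\qquad B=\nabla_\xi T=\phi_\xi .\]
A dot denotes $\nabla_\xi$, and $\nabla^V$ is the connection induced on $V$.

\subsection{First properties}
For Lie algebras, the assertions on $\ker T$ and $\nabla_\xi\xi$ below are in \cite{AD}.

\begin{lem}\label{first}
We have $\ker T=\RR\xi$ and $\nabla_\xi\xi=0$. On $V$ we have $TA=I+B$, and $A$ is invertible.
\end{lem}

\begin{proof}
The eigenspaces of $T$ form smooth bundles. If $Tu=i\lambda u$ and $Tv=i\mu v$ for local sections $u,v$, then
\begin{equation}\label{frame}
\la(\nabla_XT)u,v\ra=i(\lambda+\mu)\la\nabla_Xu,v\ra .
\end{equation}
Taking $X=u$ and $\mu=-\lambda$, equation \eqref{cky} gives $\la u,u\ra\theta(v)=\la u,v\ra\theta(u)$. For $\lambda\neq0$ and $v=\bar u$ this says $\theta(u)=0$, so $T\xi=0$. For a real $u\in\ker T\cap V$ and $v=\xi$ it says $u=0$.

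Differentiating $T\xi=0$ gives $TAX=BX+X-\theta(X)\xi$. The image of $A$ lies in $V$, so $A\xi=0$. Finally, $I+B$ is invertible because $B$ is skew-symmetric.
\end{proof}

Thus $n=2m+1$. Put $S=(T|_V)^{-1}$. An \emph{adapted basis} of $V\otimes\mathbb C$ consists of vectors $e_a$, $a=\pm1,\dots,\pm m$, with
\[Te_a=i\lambda_ae_a,\qquad e_{-a}=\bar e_a,\qquad\la e_a,e_b\ra=\delta_{a,-b},\]
where $\lambda_a>0$ for $a>0$ and $\lambda_{-a}=-\lambda_a$. Such a basis extends to a local adapted frame. We write $p_a=1/\lambda_a$ and $E_{ab}=\la Ee_a,e_b\ra$, so that $Ee_a=\sum_bE_{ab}e_{-b}$. By \eqref{frame},
\begin{equation}\label{pair}
\phi(X,e_a,e_b)=0\quad\text{for all $X$ whenever }\lambda_a+\lambda_b=0.
\end{equation}
In particular $B_{ab}=0$ for these pairs. From $A=S(I+B)$ we get
\begin{equation}\label{A}
A_{ab}=-ip_a\delta_{a,-b}+ip_bB_{ab}.
\end{equation}

For an endomorphism $E$ of $V$, let $E^0$ be its component commuting with $T$. It is obtained by keeping only the entries $E_{ab}$ with $\lambda_a+\lambda_b=0$. Thus $B^0=0$ and $A^0=S$. Similarly, $\phi^0$ is the $3$-form on $V$ obtained by keeping the components $\phi_{abc}$ with $\lambda_a+\lambda_b+\lambda_c=0$. The indices of a non-zero component of a $3$-form are distinct. Hence $\phi^0=0$ if the spectrum is not resonant.

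\section{The curvature of a CKY tensor}

Define
\[PX=R(X,\xi)\xi,\qquad \cW=\cR-\widehat P,\qquad \varrho(X,Y,Z)=-\la R(X,Y)\xi,Z\ra\quad(X,Y,Z\in V).\]
Then $\cW$ is an algebraic curvature operator, and for vectors in $V$,
\[\la\cW(\xi\wedge X),\xi\wedge Y\ra=0,\qquad\la\cW(X\wedge Y),\xi\wedge Z\ra=\varrho(X,Y,Z).\]
Since $\nabla_\xi\xi=0$, we have the Riccati equation and, by differentiating $TA=I+B$, its consequence
\begin{equation}\label{riccati}
\dot A=-A^2-P,\qquad \dot B=-A-TP .
\end{equation}

The next lemma is a version of the classical integrability condition for \eqref{cky0}; see \cite{Ta,Ba}.

\begin{lem}\label{commute}
For all $X,Y$,
\begin{equation}\label{ricci}
(\nabla_X\phi)_Y-(\nabla_Y\phi)_X=(\widehat T\cR+\widehat A)(X\wedge Y).
\end{equation}
Moreover $[T,P]=-(A+A^t)$ and $[\widehat T,\cW]=0$.
\end{lem}

\begin{proof}
Equation \eqref{ricci} is the Ricci identity for $T$, computed from \eqref{cky}. Since $\mathrm d\phi=0$, its left side is a skew-symmetric operator on $\Lambda^2TM$. Hence $[\widehat T,\cR]=-\widehat{A+A^t}$. Evaluating on $X\wedge\xi$ and $Y\wedge\xi$ gives the formula for $[T,P]$, and the last assertion follows.
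\end{proof}

So the components $W_{abcd}=\la\cW(e_a\wedge e_b),e_c\wedge e_d\ra$ and $\varrho_{abc}$ vanish unless the eigenvalues of their indices add up to zero.

\begin{prop}\label{rho}
If $m\geq3$ and $\phi^0=0$, then $\varrho=0$.
\end{prop}

\begin{proof}
We first derive an identity that does not assume $\phi^0=0$. Let $x,y,z,u,v$ be indices whose eigenvalues add up to zero. Differentiating $[\widehat T,\cW]=0$ gives
\[[\widehat T,\nabla_{e_x}\cW]=-[\widehat{\nabla_{e_x}T},\cW].\]
Apply this to $e_y\wedge e_z$ and pair with $e_u\wedge e_v$. On the left we get $i\lambda_x$ times the corresponding component of $\nabla_{e_x}\cW$. On the right, only the part $\phi^0_{e_x}+e_x\wedge\xi$ of $\nabla_{e_x}T$ contributes. So this component of $\nabla_{e_x}\cW$ equals that of $[\widehat\Gamma,\cW]$, where $\Gamma=\xi\wedge Se_x-\phi^0_{Se_x}$.

Put $C(X,Y)=(\nabla_XP)Y-(\nabla_YP)X$. The second Bianchi identity for $\cR=\cW+\widehat P$ becomes
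\begin{multline}\label{five}
\cyc_{xyz}\Big\{S_{xu}\varrho_{yzv}-S_{xv}\varrho_{yzu}+2S_{xy}\varrho_{uvz}+g_{zv}C_{xyu}-g_{zu}C_{xyv}\\
-\big\la[\widehat{\phi^0_{Se_x}},\cW](e_y\wedge e_z),e_u\wedge e_v\big\ra\Big\}=0 .
\end{multline}

Now let $\phi^0=0$ and $\lambda_a+\lambda_b+\lambda_c=0$. If there is an index $f\notin\{\pm a,\pm b,\pm c\}$, the choice $(x,y,z,u,v)=(f,-f,c,a,b)$ gives $2S_{f,-f}\,\varrho_{abc}=0$, and we are done.

Otherwise $|a|,|b|,|c|$ are distinct. The choice $(a,-a,b,a,c)$ then gives
\[C_{bac}=ip_a(\varrho_{bac}-2\varrho_{acb}).\]
Put $r_a=\varrho_{bca}$, $r_b=\varrho_{cab}$ and $r_c=\varrho_{abc}$, so that $r_a+r_b+r_c=0$. Exchanging $a$ and $b$ and using $C_{abc}=-C_{bac}$, we obtain $\lambda_a(r_c-2r_a)=\lambda_b(r_c-2r_b)$. This equation and its cyclic shift are
\[(3\lambda_a-\lambda_b)r_a+(\lambda_a-3\lambda_b)r_b=0,\qquad(3\lambda_a+4\lambda_b)r_a+2\lambda_ar_b=0 .\]
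The determinant is $3(\lambda_a^2+\lambda_a\lambda_b+4\lambda_b^2)>0$. Hence $r_a=r_b=r_c=0$.
\end{proof}

We turn to the components of the Bianchi identity that involve $\xi$. On $V$ define
\[\kappa=PA-A^tP,\qquad H=\tfrac12T\kappa^0 .\]
Then $\kappa$ is skew-symmetric, and $H$ is symmetric and commutes with $T$.

\begin{lem}\label{bianchi}
Let $X,Y,Z,U\in V$. Write $\equiv$ for equality modulo a linear combination of values of $\nabla^V\varrho$ on permutations of these four vectors. Then
\begin{align}
\la(\dot\cR+\cW\widehat A+\widehat{PA})(X\wedge Y),Z\wedge U\ra&\equiv0,\label{B1}\\
\la(\cW\widehat A-\widehat{A^t}\cW+\widehat\kappa)(X\wedge Y),Z\wedge U\ra&\equiv0,\label{B2}\\
\cyc_{XYZ}\big\{\la\cW(Y\wedge Z),AX\wedge U\ra+\la\kappa X,Y\ra\la Z,U\ra\big\}&\equiv0.\label{B3}
\end{align}
\end{lem}

\begin{proof}
Differentiating $\la\cW(\xi\wedge Y),Z\wedge U\ra=\varrho(Z,U,Y)$ and $P\xi=0$, we find
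\[\la(\nabla_X\cR)(\xi\wedge Y),Z\wedge U\ra\equiv-\la\cW(AX\wedge Y)+PAX\wedge Y,Z\wedge U\ra .\]
The second Bianchi identity for $(\xi,X,Y)$ now gives \eqref{B1}. Since $\dot\cR$ is symmetric, \eqref{B2} follows. The second Bianchi identity for $(X,Y,Z)$, paired with $\xi\wedge U$, gives \eqref{B3}.
\end{proof}

\begin{lem}\label{formulas}
In any adapted basis put $K_a=P_{a,-a}$ and $h_a=H_{a,-a}$. Then
\begin{align}
P_{ab}&=\frac{p_b-p_a}{\lambda_a+\lambda_b}B_{ab}\qquad(\lambda_a+\lambda_b\neq0),\label{Pab}\\
p_a(K_a-h_a)&=\sum_b\frac{p_b(p_b-p_a)}{\lambda_a+\lambda_b}|B_{ab}|^2,\label{Kh}\\
h_a&=p_a^2+\sum_bp_b(2p_a-p_b)|B_{ab}|^2,\label{h}
\end{align}
where the sums run over those $b$ with $\lambda_a+\lambda_b\ne0$. If $\lambda_1=\dots=\lambda_m$, then $A$ is skew-symmetric and $P=H=p_1^2(I-B^2)$ on $V$.
\end{lem}

\begin{proof}
Equation \eqref{Pab} is $[T,P]=-(A+A^t)$ written in components. By \eqref{A} and \eqref{Pab},
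\[\la Ae_a,Pe_{-a}\ra=-ip_aK_a+i\sum_b\frac{p_b(p_b-p_a)}{\lambda_a+\lambda_b}|B_{ab}|^2 .\]
Subtracting its conjugate gives $\kappa_{a,-a}$, which equals $-2ip_ah_a$. This proves \eqref{Kh}.

Next differentiate $B_{a,-a}=0$ along $\xi$ and use \eqref{frame}. We get
\[\la\dot Be_a,e_{-a}\ra=-2i\sum_b\frac{|B_{ab}|^2}{\lambda_a+\lambda_b}.\]
By \eqref{riccati} the left side is $ip_a-i\lambda_aK_a$. So $K_a=p_a^2+2p_a\sum_b|B_{ab}|^2/(\lambda_a+\lambda_b)$, and together with \eqref{Kh} this gives \eqref{h}.

If $\lambda_1=\dots=\lambda_m$, then $B$ anticommutes with $T$. So $A$ is skew-symmetric and $P$ commutes with $T$. The formulas give $K_a=h_a=p_1^2(1+\|Be_a\|^2)$ in every adapted basis, which proves the last claim.
\end{proof}

\section{CKY tensors with $\varrho=0$ in dimension at least seven}

In this section we assume $m\geq3$ and $\varrho=0$, and we prove that $B=0$. We suppose that $B\neq0$ somewhere and restrict to a connected open set on which $B$ has no zeros. There are three steps. First $H$ is shown to be scalar, then $P$ is shown to be scalar, and finally we reach a contradiction.

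\subsection{The operator $H$ is scalar}
Fix a point and an adapted basis in which $H$ is diagonal. Then $He_a=h_ae_a$ and $h_{-a}=h_a$. For $\lambda_a+\lambda_b\neq0$ put
\[w_{ab}=\frac{p_ah_a+p_bh_b}{p_a+p_b}.\]

\begin{lem}\label{diag}
If $\lambda_a+\lambda_b\neq0$, then $W_{abcd}=-w_{ab}\la e_a\wedge e_b,e_c\wedge e_d\ra$ for all $c,d$.
\end{lem}

\begin{proof}
We may assume $\lambda_a+\lambda_b+\lambda_c+\lambda_d=0$. For such indices, in any order, only $A^0=S$ and $\kappa^0=2SH$ contribute to \eqref{B2}. It reads
\begin{equation}\label{W0}
(p_a+p_b-p_c-p_d)W_{abcd}=-2(p_ah_a+p_bh_b)\la e_a\wedge e_b,e_c\wedge e_d\ra .
\end{equation}
This proves the claim when $\{c,d\}=\{-a,-b\}$.

Suppose instead that $\{c,d\}\neq\{-a,-b\}$ and $W_{abcd}\neq0$. By the first Bianchi identity we may assume that $W_{acbd}\neq0$ as well, after exchanging $c$ and $d$ if necessary. The right side of \eqref{W0} vanishes for both orderings. So $p_a+p_b=p_c+p_d$ and $p_a+p_c=p_b+p_d$. Hence $\lambda_d=\lambda_a$ and $\lambda_c=\lambda_b$, which contradicts $\lambda_a+\lambda_b\neq0$.
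\end{proof}

Call $(a,b)$ an \emph{edge} if $B_{ab}\neq0$. In that case $b\neq\pm a$ and $\lambda_a+\lambda_b\neq0$, and we define
\[\delta_{ab}=\frac{\kappa_{ab}}{iB_{ab}}-p_ah_a-p_bh_b .\]
An index $c\notin\{\pm a,\pm b\}$ is called \emph{free} for this edge. Free indices exist because $m\geq3$.

\begin{lem}\label{edge}
Let $c$ be free for the edge $(a,b)$.
\begin{itemize}
\item[(i)] If $|\lambda_c|\neq|\lambda_a|$, then $h_c=h_a$. The same holds with $b$ in place of $a$.
\item[(ii)] $2\delta_{ab}=p_a(h_c-h_a)+p_b(h_c-h_b)$. In particular, $h_c$ is the same for all free $c$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c'=\pm c$, and suppose that $\lambda_a+\lambda_c\ne0$ and $\lambda_b+\lambda_{c'}\neq0$. If $c'=c$, apply \eqref{B3} to $(e_a,e_b,e_c,e_{-c})$. If $c'=-c$, apply \eqref{B2} to $(e_a,e_c,e_b,e_{-c})$. By Lemma \ref{diag} and \eqref{A}, in both cases
\[\kappa_{ab}=w_{bc'}A_{ab}-w_{ac}A_{ba}=iB_{ab}(p_aw_{ac}+p_bw_{bc'}).\]
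Now $p_aw_{ac}=p_ah_a+(h_c-h_a)/(\lambda_a+\lambda_c)$, and we may also replace $c$ by $-c$. Therefore
\[\delta_{ab}=\frac{h_c-h_a}{\lambda_a+\varepsilon\lambda_c}+\frac{h_c-h_b}{\lambda_b+\varepsilon'\lambda_c}\]
for all signs $\varepsilon,\varepsilon'$ that make the denominators non-zero.

If $|\lambda_c|\neq|\lambda_a|$, both values of $\varepsilon$ are allowed, and (i) follows. If $|\lambda_c|=|\lambda_a|$, the first denominator is $2\lambda_a$. So in either case the first term equals $\frac12p_a(h_c-h_a)$. The second term is treated in the same way. This gives the formula in (ii), and the last assertion holds because $p_a+p_b\neq0$.
\end{proof}

\begin{prop}\label{Hscalar}
We have $H=\nu I$ for a smooth function $\nu$.
\end{prop}

\begin{proof}
Choose an edge $(a,b)$, and let $\nu$ be the common value of $h_c$ on its free indices. If $H$ is not scalar, we may assume that $h_a\neq\nu$. By Lemma \ref{edge}(i), $|\lambda_c|=|\lambda_a|$ for every free $c$.

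\emph{Case $|\lambda_b|=|\lambda_a|$.} Then $\lambda_1=\dots=\lambda_m$. By Lemma \ref{formulas}, $H=P$ commutes with $B$ and $T$. So $h_a=h_b$ and $\kappa=2HA$, which gives $\delta_{ab}=0$. Lemma \ref{edge}(ii) now yields $h_a=\nu$, a contradiction.

\emph{Case $|\lambda_b|\neq|\lambda_a|$.} Then $h_b=\nu$ by Lemma \ref{edge}(i). We claim that every edge joins $\pm a$ to $\pm b$. If an edge involves $\pm b$ but not $\pm a$, then $a$ is free for it, and (i) gives $h_a=h_b$. If an edge does not involve $\pm b$, then $b$ is free for it, and (i) gives $h=\nu$ at both of its ends. So $a$ is free for it too, and (ii) gives $h_a=h_b$. Both possibilities contradict $h_a\ne\nu$, which proves the claim.

Put $u=|B_{ab}|^2>0$, $v=|B_{a,-b}|^2$ and $x=p_b/p_a$. If $v>0$, we may replace $b$ by $-b$ and assume $x>0$. By the claim, \eqref{A} and \eqref{Pab},
\[\kappa_{ab}=\la Ae_a,Pe_b\ra-\la Ae_b,Pe_a\ra=iB_{ab}\Big(p_aK_a+p_bK_b+\frac{(p_b-p_a)^2}{\lambda_a+\lambda_b}\Big).\]
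Using \eqref{Kh} for $a$ and for $b$, we obtain
\[\delta_{ab}=p_a^3\Big(\frac{x(x-1)^2}{x+1}(1+u)+x(x+1)v\Big).\]
On the other hand, \eqref{h} for a free index gives $\nu=p_a^2$. So Lemma \ref{edge}(ii) and \eqref{h} give
\[2\delta_{ab}=p_a(\nu-h_a)=p_a^3\big(x(x-2)u+x(x+2)v\big).\]
Comparing the two expressions,
\[2(x-1)^2+(x^2-3x+4)u+x(x+1)v=0 .\]
The middle term is positive and the other two are non-negative, a contradiction.
\end{proof}

\subsection{The operator $P$ is scalar}
Define a symmetric endomorphism $Q$ of $TM$ by $Q=P-\frac\nu2I$ on $V$ and $Q\xi=\frac\nu2\xi$. Put
\[\cK=\cR-\widehat Q,\qquad\tau=TQ+A .\]
The operator $\cK$ vanishes on $\xi\wedge V$ and equals $\cW+\nu I$ on $\Lambda^2V$. By Lemma \ref{diag} and Proposition \ref{Hscalar}, it vanishes on the image of $\widehat T$. Since $\cK$ is symmetric, $\widehat T\cK=0$. By Lemma \ref{commute}, $\tau$ is skew-symmetric, and $\tau\xi=0$. We claim that
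\begin{equation}\label{dphi}
\nabla_X\phi=-X\wedge\tau-QX\wedge\omega .
\end{equation}
Indeed, the right side satisfies \eqref{ricci}, because $\widehat T\cR=\widehat T\widehat Q$. The difference of the two sides is then symmetric in its first two arguments and skew-symmetric in its last three, so it vanishes.

Equation \eqref{dphi} has the shape of the equation for normal conformal Killing forms \cite{Le}, with $Q$ in the role of the Schouten tensor. We use only the formula itself.

\begin{prop}\label{Pscalar}
We have $P=\nu I$ on $V$.
\end{prop}

\begin{proof}
If $\lambda_1=\dots=\lambda_m$, this follows from Lemma \ref{formulas}. So we assume that at least two of the $\lambda_j$ are different.

\emph{Step 1: the endomorphism $D=\dot Q+(P-\nu I)A$ of $V$ vanishes.} By \eqref{B1}, $\widehat D=-\dot\cK-\cK\widehat A$ on $\Lambda^2V$. The operator $\cK$ is symmetric and vanishes on the bundle $\operatorname{Im}\widehat T$. Hence $\la\widehat D\alpha,\beta\ra=0$ for $\alpha,\beta\in\Lambda^2V\cap\operatorname{Im}\widehat T$.

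Given $b\neq-a$, choose $c\notin\{a,-b\}$ with $\lambda_c\notin\{-\lambda_a,\lambda_b\}$. If $\lambda_a=\lambda_b$, any $c$ with $|\lambda_c|\neq|\lambda_a|$ will do. If $\lambda_a\ne\lambda_b$, at most $m+2<2m$ indices are excluded. Taking $\alpha=e_a\wedge e_c$ and $\beta=e_b\wedge e_{-c}$ gives $D_{ab}=0$.

Taking $\alpha=e_a\wedge e_c$ and $\beta=\bar\alpha$ gives $D_{a,-a}+D_{c,-c}=0$ for distinct $a,c$ of the same sign. Since $m\geq3$, these entries vanish too.

\emph{Step 2: the endomorphism $N=\tau A+(I-B)Q$ of $V$ vanishes.} We have $I-B=(TA)^t=-A^tT$ and $TQ=\tau-A$. So $N=\tau A-A^t\tau+A^tA$ is symmetric. On the other hand, Step 1 and \eqref{riccati} give
\[\dot\tau=BQ-T(Q-\tfrac\nu2I)A-A^2-Q-\tfrac\nu2I=\tfrac\nu2B-N .\]
So $N$ is also skew-symmetric.

\emph{Step 3: we differentiate $\|T\|^2$ three times.} Since $\|T\|$ is constant, $\la\phi_Y,T\ra=0$ for all $Y$. Differentiating this with \eqref{cky} and \eqref{dphi}, we get $\la\phi_X,\phi_Y\ra=\la GX,Y\ra$, where
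\[G=\la\tau,T\ra I+\|T\|^2Q+B+\tau T+T^2Q .\]
Thus $G\xi=\gamma\xi$ with $\gamma=\la\tau,T\ra+\frac\nu2\|T\|^2$. On $V$ we have
\[G-\gamma I=\|T\|^2(P-\nu I)+\tau T+T\tau-I .\]
Now differentiate $\la\phi_X,\phi_\xi\ra=\gamma\,\theta(X)$ along $Z\in V$ and take $X\in V$. By \eqref{dphi}, $(\nabla_Z\phi)_\xi=0$, so
\[\la(\nabla_Z\phi)_X,B\ra+\la(G-\gamma I)AZ,X\ra=0 .\]
By \eqref{dphi} and $\la T,B\ra=0$, the first term equals $-\la(\la\tau,B\ra I+\tau B+TBQ)Z,X\ra$. Using $TA=I+B$ and $\tau-A=TQ$, we arrive at
\[\|T\|^2(P-\nu I)A+TN=\la\tau,B\ra I .\]
Here $N=0$. If $\la\tau,B\ra\neq0$, then $A$ is symmetric, which is impossible because $A^0=S$. So $(P-\nu I)A=0$, and $A$ is invertible.
\end{proof}

\subsection{The vanishing of $B$}

\begin{prop}\label{Bzero}
If $m\geq3$ and $\varrho=0$, then $B=0$.
\end{prop}

\begin{proof}
We continue on the open set where $B\neq0$. By Proposition \ref{Pscalar} and Lemma \ref{commute}, $A$ is skew-symmetric. So $\xi$ is a Killing field and $SB=-BS$. The symmetric part of \eqref{riccati} gives $A^2=-\nu I$ on $V$, hence $\nu>0$. As $\xi$ is Killing,
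\[\nabla_XA=R(X,\xi)=-\nu X\wedge\xi .\]
Therefore $\nabla^VA=0$ and $\nu$ is constant.

Put $L=A+\nu T$. From $A=S(I+B)$ and $A^2=-\nu I$ we obtain, on $V$,
\[B^2=I+\nu T^2,\qquad L=AB=-BA,\qquad L^2=\nu B^2,\qquad AL=-LA=-\nu B .\]
In particular $L\neq0$ has constant eigenvalues, and $A$ preserves the eigenspaces of $L^2$. Let $\psi=\phi|_V$, so that $\phi=\theta\wedge B+\psi$. Equation \eqref{dphi} now reads $\nabla_X\phi=-X\wedge L$. For $X\in V$ it follows that
\begin{equation}\label{last}
\nabla^V_XL=\nu\psi_X,\qquad\nabla^V_XB=\psi_{AX},\qquad\nabla^V_X\psi=-X\wedge L-AX\wedge B .
\end{equation}
Differentiating $AL=-\nu B$ gives $\psi_{AX}=-A\psi_X$.

Let $E\subset V$ be an eigenspace of $L^2$, with orthogonal projection $\pi$. We claim that $\pi\psi_X\pi=0$. As in \eqref{frame}, the constancy of the eigenvalues of $L$ implies that $\pi\psi_X\pi$ anticommutes with $L$, and that it vanishes if $L|_E=0$. Replacing $X$ by $AX$ shows that $A\pi\psi_X\pi$ also anticommutes with $L$. Since $AL=-LA$, the operator $\pi\psi_X\pi$ commutes with $L$ as well. The claim follows.

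Suppose first that $L^2$ has a single eigenvalue on $V$. Then $\psi=0$, and \eqref{last} gives $X\wedge AX\wedge B=0$ for all $X\in V$. Given $Y,Z\in V$, choose $X\neq0$ orthogonal to $Y,Z,AY,AZ$; this is possible because $\dim V\geq6$. Evaluating on $(X,AX,Y,Z)$ gives $B(Y,Z)=0$. Hence $B=0$, a contradiction.

Suppose now that there are several eigenvalues. Let $q$ be the smallest positive eigenvalue of $-L^2$, with eigenspace $E$. Among the other eigenspaces, let $E'$ be the one with the smallest eigenvalue. On the orthogonal complement $E''$ of $E\oplus E'$ in $V$, the operator $F=(-L^2-q)^{-1}$ is positive definite.

Take local unit sections $X$ of $E'$ and $u$ of $E$, and put $v=Lu$. By the claim, $y=\psi_Xu$ and $y'=\psi_Xv$ lie in $E''$. Differentiating $L^2u=-qu$ and $L^2v=-qv$ shows that the $E''$-components of $\nabla_Xu$ and $\nabla_Xv$ are
\[\nu F(y'+Ly)\qquad\text{and}\qquad\nu F(Ly'-qy).\]
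By the claim, $\psi(\cdot,u,v)=0$ identically. By \eqref{last}, $(\nabla^V_X\psi)(X,u,v)=-q$. So differentiating $\psi(X,u,v)=0$ along $X$ gives
\[q+\nu\big(\la Fy',y'\ra+q\la Fy,y\ra+2\la FLy,y'\ra\big)=0 .\]
Replace $X$ by $JX$, where $J=A/\sqrt\nu$. Then $y,y'$ are replaced by $-Jy,-Jy'$. The operator $J$ is orthogonal, commutes with $F$ and anticommutes with $L$. So only the last term changes, and it changes sign. Adding the two equations, we find that a positive number is zero.
\end{proof}

\section{Classification}

\subsection{Non-resonant spectra}

\begin{thm}\label{main}
Let $\omega$ be a strict CKY $2$-form with constant spectrum on a Riemannian manifold of dimension at least $7$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\omega$ is closed;
\item[(ii)] $\mathrm d\omega(u,v,w)=0$ for all complex eigenvectors $u,v,w$ of $T$ whose eigenvalues add up to zero;
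\item[(iii)] $R(X,Y)\xi=0$ for all $X,Y$ orthogonal to $\xi$.
\end{itemize}
They all hold if the spectrum is not resonant.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). By \eqref{pair}, condition (ii) is equivalent to $\phi^0=0$. It therefore holds for non-resonant spectra, and it implies (iii) by Proposition \ref{rho}.

Assume (iii). Then $B=0$ by Proposition \ref{Bzero}. So $A=S$ is skew-symmetric, $\xi$ is Killing, and $\nabla_XA=R(X,\xi)$. By (iii) this $2$-form vanishes on $V\times V$. Hence $0=\nabla^V_XS=-S\phi_XS$ for $X\in V$. Together with $B=0$, this gives $\phi=0$.
\end{proof}

To describe the solutions we use a construction of Andrada and Dotti \cite{AD}. We include the short verification.

\begin{lem}\label{lift}
Let $T_N$ be an invertible KY tensor on $(N,g_N)$, with $2$-form $\omega_N$. Let $\pi:M\to N$ be a submersion with one-dimensional fibres. Let $\theta$ be a $1$-form on $M$ that is non-zero on the fibres and satisfies $\mathrm d\theta=2\pi^*g_N(T_N^{-1}\cdot,\cdot)$. Then $\omega=\pi^*\omega_N$ is a strict CKY form for $g=\pi^*g_N+\theta\otimes\theta$.

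Conversely, every CKY form with constant spectrum, $\|\xi\|=1$ and $B=0$ arises locally in this way.
\end{lem}

\begin{proof}
The vector $\xi$ dual to $\theta$ is a unit Killing field that preserves $T$, and $\nabla\xi=S$ on $V$. Hence $\nabla_\xi T=[S,T]=0$, and $(\nabla_XT)\xi=-X$ for $X\in V$. Also $\nabla_X^VT$ is the lift of the covariant derivative of $T_N$. These three facts give \eqref{cky}.

Conversely, if $B=0$, then $A=S$. So $\xi$ is Killing and preserves $T$, and $\mathrm d\theta=2S$. On the local leaf space of $\xi$, the tensor induced by $T$ is KY by \eqref{cky}.
\end{proof}

Recall that a Sasakian structure $(g_0,\xi,\theta,J)$ consists of a unit Killing field $\xi$ with dual form $\theta$, such that $\mathrm d\theta=2g_0(J\cdot,\cdot)$ and $(g_0,J)$ induces Kähler structures on the local leaf spaces of $\xi$. By a \emph{parallel splitting} we mean a decomposition $\ker\theta=E_1\oplus\dots\oplus E_k$ that locally comes from a decomposition of the leaf space as a product of Kähler manifolds. Given constants $\mu_1,\dots,\mu_k>0$, put
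\begin{equation}\label{model}
g=\theta\otimes\theta+\sum_j\mu_j\,g_0|_{E_j},\qquad T|_{E_j}=-\mu_jJ,\qquad T\xi=0 .
\end{equation}

\begin{thm}\label{structure}
For every Sasakian structure with a parallel splitting, \eqref{model} defines a closed strict CKY form with constant spectrum.

Conversely, in dimension at least $7$, every strict CKY form with constant non-resonant spectrum and $\|\xi\|=1$ is given by \eqref{model}. If the $\mu_j$ are taken to be distinct, the Sasakian structure and the splitting are determined by $(g,\omega)$.
\end{thm}

\begin{proof}
In \eqref{model}, $T$ is the lift of a parallel tensor and $\mathrm d\theta=2g(S\cdot,\cdot)$. So Lemma \ref{lift} applies.

Conversely, $\phi=0$ by Theorem \ref{main}. By Lemma \ref{lift}, $T$ is locally the lift of a parallel tensor. Let $E_j$ be the eigenspace of $T^2$ for the eigenvalue $-\mu_j^2$. By the local de Rham theorem, the $E_j$ split the leaf space into Kähler factors with complex structures $J=\mu_jS$. The metric $g_0=\theta\otimes\theta+\sum\mu_j^{-1}g|_{E_j}$ satisfies $\mathrm d\theta=2g_0(J\cdot,\cdot)$, so it is Sasakian. All these objects are defined globally by $(g,\omega)$.
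\end{proof}

\subsection{Resonant spectra}

\begin{ex}\label{orbit}
Give $\mathfrak{su}(3)$ an invariant inner product. Let $\mathcal O$ be the adjoint orbit of $i\operatorname{diag}(t_1,t_2,t_3)$, where $t_1-t_2=\lambda_1$ and $t_2-t_3=\lambda_2$, with the induced metric. At $x\in\mathcal O$ the normal space is the centralizer of $x$.

Let $T_{\mathcal O}$ be the restriction of $\ad_x$ to the tangent space. Its eigenvalues are $\pm i\lambda_1$, $\pm i\lambda_2$ and $\pm i(\lambda_1+\lambda_2)$. Since $\ad_x$ annihilates the second fundamental form,
\[\la(\nabla_XT_{\mathcal O})Y,Z\ra=\la[X,Y],Z\ra .\]
This is a non-zero $3$-form, so $T_{\mathcal O}$ is KY and not closed. Invariant KY tensors on flag manifolds were studied in \cite{DH}. The $2$-form of $T_{\mathcal O}^{-1}$ is, up to sign, the Kirillov--Kostant--Souriau form, which is closed.

Let $N=\mathcal O\times S^2\times\dots\times S^2$, with $m-3$ round factors. Extend $T_{\mathcal O}$ by $\lambda_4,\dots,\lambda_m$ times their complex structures. Over a contractible open subset of $N$, Lemma \ref{lift} gives a non-closed strict CKY form with spectrum $\lambda_1,\lambda_2,\lambda_1+\lambda_2,\lambda_4,\dots,\lambda_m$. It is locally homogeneous, because local automorphisms of $(g_N,T_N)$ preserve $\mathrm d\theta$ and therefore lift.

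If $\lambda_1/\lambda_2$ is rational, we can choose the radii of the spheres so that the periods of $T_N^{-1}$ generate a discrete group. The example is then defined on a compact homogeneous circle bundle over $N$. For $m=3$ these bundles are Aloff--Wallach spaces.
\end{ex}

Theorem \ref{main} and Example \ref{orbit} give the following result.

\begin{thm}\label{spectra}
Let $m\geq3$ and $\lambda_1,\dots,\lambda_m>0$. A non-closed strict CKY $2$-form with constant spectrum and eigenvalues $0,\pm i\lambda_1,\dots,\pm i\lambda_m$ exists on some Riemannian manifold of dimension $2m+1$ if and only if $\lambda_j+\lambda_k=\lambda_l$ for some $j\neq k$ and some $l$. In that case there is a locally homogeneous example.
\end{thm}

Part of the rigidity survives for resonant spectra. Call an index $a$ \emph{isolated} if $\lambda_a+\lambda_b+\lambda_c\neq0$ for all $b,c\in\{\pm1,\dots,\pm m\}$.

\begin{thm}\label{isolated}
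Let $\omega$ be a strict CKY form with constant spectrum in dimension at least $7$. Suppose that there are isolated indices $f,f'$ with $|\lambda_f|\neq|\lambda_{f'}|$. Then $\xi$ is Killing, $\theta$ is a contact form, and $\omega$ is locally given by Lemma \ref{lift}.
\end{thm}

\begin{proof}
By Lemma \ref{lift} it suffices to prove $B=0$. By Proposition \ref{Bzero}, it suffices to prove $\varrho=0$ at each point where $B\neq0$. We may assume that some index is not isolated, since otherwise $\varrho=0$.

The component $(\nabla^V_{e_x}\varrho)_{yzu}$ is the sum of $e_x(\varrho_{yzu})$ and three terms of the form $-\varrho(\nabla^V_{e_x}e_y,e_z,e_u)$. It vanishes in the following two situations.
\begin{itemize}
\item The four eigenvalues add up to zero and one index is isolated. Indeed, then $\varrho_{yzu}=0$, and no index $s$ satisfies $\lambda_s=\lambda_z+\lambda_u=-\lambda_x-\lambda_y$.
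\item The four indices are $a,b,c,-c$ in some order, and either $c$ or both $a$ and $b$ are isolated. Indeed, $\varrho$ vanishes on an isolated index and on the pair $c,-c$. The only remaining terms contain $\nabla^V_{e_{\pm c}}e_{\mp c}$ with $c$ isolated, and this vector lies in the eigenspace of $e_{\mp c}$ by \eqref{frame} and \eqref{pair}.
\end{itemize}
Hence, in a basis diagonalizing $H$, the proof of Lemma \ref{diag} applies whenever one of its four indices is isolated. The proof of Lemma \ref{edge} applies whenever $c$, or both $a$ and $b$, are isolated.

Take any edge. If $f$ and $f'$ are both free for it, Lemma \ref{edge}(ii) gives $h_f=h_{f'}$. If exactly one of them is free, (i) gives the same. If neither is free, the edge joins $\pm f$ to $\pm f'$, and (i) with a non-isolated $c$ gives the same again.

For a non-isolated index $a$ put $t_a=(h_a-h_f)/(p_a^2-p_f^2)$. By Lemma \ref{diag} and the first Bianchi identity,
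\[\cW(e_f\wedge e_{-f})\,e_a=(w_{a,-f}-w_{af})\,e_a=2p_fp_at_a\,e_a .\]
Let $\lambda_a+\lambda_b+\lambda_c=0$. Since $\phi^0_{e_{\pm f}}=0$, equation \eqref{five} for $(f,-f,c,a,b)$ gives
\[\varrho_{abc}=p_c(p_at_a+p_bt_b)\,\phi_{abc}.\]
The same formula holds with $t'_a=(h_a-h_f)/(p_a^2-p_{f'}^2)$ in place of $t_a$. If $\phi_{abc}\neq0$, comparing the two formulas for the three cyclic orders gives $t_a=t'_a$, $t_b=t'_b$ and $t_c=t'_c$. As $p_f^2\neq p_{f'}^2$, these numbers vanish. So $\varrho_{abc}=0$ in all cases.
\end{proof}

\section{Metric Lie algebras of dimension at least seven admitting CKY 2-forms}

A left invariant strict CKY form on a Lie group has constant spectrum. The objects constructed in Theorem \ref{structure} are then left invariant as well. We obtain the following classification.

\begin{thm}\label{lie}
Let $(\ggo,\la\cdot,\cdot\ra)$ be a metric Lie algebra of dimension at least $7$. Let $T$ be a skew-symmetric endomorphism of $\ggo$ with non-resonant spectrum. Then $T$ is a strict CKY tensor with $\|\xi\|=1$ if and only if $\la\cdot,\cdot\ra$ and $T$ are given by \eqref{model}, for a Sasakian structure on $\ggo$ and a left invariant parallel splitting of $\ker\theta$. In particular, the associated $2$-form is closed.
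\end{thm}

\begin{cor}
Let $\ggo$ be a metric Lie algebra of dimension at least $7$ carrying a strict CKY tensor with non-resonant spectrum.
\begin{itemize}
\item[(i)] The center of $\ggo$ is $0$ or $\RR\xi$. In the second case, $\ggo$ is the central extension, by the $2$-form $-2\la T^{-1}\cdot,\cdot\ra$, of a metric Lie algebra on which $T$ induces an invertible parallel tensor.
\item[(ii)] If $\ggo$ is nilpotent, of any step, then it is a Heisenberg algebra.
\item[(iii)] If $\ggo$ is unimodular, then it is a modification of a Heisenberg algebra in the sense of \cite{AHK}.
\end{itemize}
\end{cor}

\begin{proof}
A central element lies in $\ker\mathrm d\theta=\RR\xi$. If $\xi$ is central, the leaf space of $\xi$ is the quotient group, and (i) follows from Theorem \ref{lie}.

A nilpotent Sasakian Lie algebra is a Heisenberg algebra \cite{AFV}, which gives (ii). Up to modification, a simply connected unimodular Sasakian Lie group is a Heisenberg group, $SU(2)$ or $\widetilde{SL}(2,\RR)$ \cite{AHK}. The last two have dimension three, which gives (iii).
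\end{proof}

The modifications in (iii) are listed in \cite{CH}. By Theorem \ref{isolated}, the center is also $0$ or $\RR\xi$ for every resonant spectrum with two isolated eigenvalues of different modulus.

\begin{rem}
The bound on the dimension cannot be lowered. For $m=2$ no spectrum is resonant. Nevertheless the strict CKY forms of \cite[Theorem 5.4]{HO} are not closed, and their Lie algebras are not Sasakian. One of these Lie algebras, $L_{5,9}$, is $3$-step nilpotent.
\end{rem}

\begin{rem}
Theorem \ref{structure} requires no invariance. Consider a compact nilmanifold of dimension at least $7$ which, for some Riemannian metric, carries a strict CKY form with constant non-resonant spectrum. Then it admits a Sasakian structure, so it is a quotient of a Heisenberg group by \cite{CDMY}.
\end{rem}

\end{document}
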